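# A short proof of the geometric side of the local relative trace formula for split Galois pairs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a $p$-adic field with $p$ odd, $E/F$ an unramified quadratic extension, and $\mathbf H$ a split connected reductive group over $F$. Put $H=\mathbf H(F)$ and $G=\mathbf H(E)$.

Delorme, Harinck and Souaifi [DHS] studied a truncated integral $K^T(f)$, over $H\times H$, of the kernel of the regular representation on $L^2(G)$. They proved that it equals a sum $J^T(f)$ of weighted orbital integrals, up to an exponentially small error (Theorem 2.3). They also proved that $J^T(f)$ is an exponential polynomial in $T$ with an explicit constant term (Corollary 2.11). Numbering refers to the 2015 arXiv version.

Their proof adapts Arthur's [A], and it is the only one I know. The later expansion of Beuzart-Plessis and Wan [BW] includes Galois pairs, but it concerns a different kernel, and its convergence also rests on Harish-Chandra's bound for orbital integrals.

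The proof in [DHS] has three substantial ingredients.

1. **Normalized relative orbital integrals are bounded** (Theorem 1.2). This is reduced, by semisimple descent and the exponential map, to Harish-Chandra's theorem [HC, Theorem 13]. It is then combined with the local integrability of a negative power of the discriminant (Lemma 2.6).
2. **A norm estimate on orbits** (Lemmas 2.4 and 2.5). This is proved by passing to a splitting field, inverting a polynomial map on a unipotent group, and descending norms to $F$.
3. **A comparison of the truncation with a convex hull.** This is quoted from [A, §5] and adapted in Lemmas 2.1, 2.2 and 2.8.

**What is new.** The first ingredient is unnecessary. We estimate the kernel *before* unfolding it into orbital integrals. It is an integral over a set $\Omega\cap z_1\Omega z_2^{-1}$, whose volume is bounded by an index computation. This set is stable under an open piece, of fixed size, of a Borel subgroup, and the discriminant vanishes identically on no Bruhat cell. So nearly singular elements form a uniformly small proportion of the set. Positivity carries this bound over to the orbital integrals.

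We also give short direct proofs of the other two ingredients. The second follows from Lagrange interpolation and the Bruhat–Tits fixed point theorem. The third follows from the ultrametric inequality and a property of obtuse bases.

No lemma of [DHS], no estimate from [A, §§4–5], and no theorem on orbital integrals is assumed. We obtain both main results in full, with an error bound valid for every $T$. The auxiliary pointwise bound in item 1 is bypassed, and is not reproved.

## 2. Definitions and statement

The objects $K^T$ and $J^T$ defined here are those of [DHS].

### Notation

Let $\sigma$ be the Galois involution of $E/F$, and extend the absolute value of $F$ to $\overline F$. Fix a split maximal torus $A_0$ of $H$, of dimension $r$, with Weyl group $W$. Let $K$ be the stabilizer of a special point $o$ of its apartment in the extended building. Levi and parabolic subgroups contain $A_0$, and $B$ always denotes a Borel subgroup.

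For a Levi subgroup $M$, let $A_M$ be its maximal central split torus. Let $h_M:M\to\mathfrak a_M$ be defined by $\chi(h_M(m))=\log|\chi(m)|$ for rational characters $\chi$. Give $\mathfrak a_0=\mathfrak a_{A_0}$ a $W$-invariant inner product. Haar measures on split tori give mass $1$ to the maximal compact subgroup.

Let $\mathcal P(M)$ be the set of parabolic subgroups with Levi factor $M$. For $P\in\mathcal P(M)$, write $\bar P$ for its opposite, $\mathfrak a_P^+$ for its open chamber, and $\Delta_P$ for its simple roots. Write $(\varpi_\alpha)_{\alpha\in\Delta_P}$ for the basis of $(\mathfrak a_M/\mathfrak a_H)^*$ dual to the coroots. If $B\subset P$, we identify $\Delta_P$ with the set of $\alpha\in\Delta_B$ that are not roots of $M$. The two meanings of $\varpi_\alpha$ then agree. Put $h_P(mnk)=h_M(m)$ for $m\in M$, $n\in N_P$, $k\in K$. This is the projection of $h_B(mnk)$ to $\mathfrak a_M$.

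For $T\in\mathfrak a_0$, let $T_B$ be its $B$-dominant $W$-conjugate. For $P\supset B$, let $T_P$ be the projection of $T_B$ to $\mathfrak a_M$. Put $d(T)=\min_{\alpha\in\Delta_B}\alpha(T_B)$. For $x\in KaK$ with $a\in A_0$, put
$$c_B(x)=h_{A_0}(a)_B,\qquad \ell(x)=\|c_B(x)\|=\operatorname{dist}(o,xo).$$
Let $u(x,T)$ be the indicator of the condition that $c_B(x)$ lies in the convex hull of $WT$ modulo $\mathfrak a_H$. Equivalently, $\varpi_\alpha(T_B-c_B(x))\ge0$ for all $\alpha\in\Delta_B$.

For $g\in G$ and $z=(z_1,z_2)\in H^2$, write $g^z=z_1^{-1}gz_2$. Tori are embedded diagonally in $H^2$. For $f=f_1\otimes f_2$ with $f_i\in C_c^\infty(G)$, define
$$K^T(f)=\int_{A_H\backslash H^2}\int_G f_1(g)f_2(g^z)\,u(z_1,T)u(z_2,T)\,dg\,dz .$$
The integrand is bounded and compactly supported.

### Unfolding

Put $p(g)=g^{-1}\sigma(g)$. The Weyl integration formula of Rader and Rallis [RR, Theorem 3.4] has the form
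$$\int_G\phi(g)\,dg=\sum_{(M,S,g_0)}\int_{g_0S_\sigma}\int_{A_M\backslash H^2}\phi(g^y)\,dy\,d'g. \tag{1}$$
The sum is finite. In each term:

- $S$ is a maximal torus of $M$ with $S/A_M$ compact;
- $S_\sigma=\{\gamma\in\mathbf S(E):\sigma(\gamma)=\gamma^{-1}\}$;
- $g_0\in G$ centralizes $A_M$, and $p(g_0)\in\mathbf S(E)$.

In the notation of [DHS], $g_0=x_m$ and $d'g=c_Mc_{S,x_m}|\Delta_\sigma(x_m\gamma)|^{1/2}d\gamma$. We use only that $d'g$ is a positive measure.

That $g_0$ centralizes $A_M$ is a normalization. Since $p(g_0)\in\mathbf S(E)$, conjugation by $g_0$ is an $F$-embedding $\mathbf A_M\to\mathbf H$. After multiplying $g_0$ on the left by an element of $H$, its image lies in $\mathbf A_0$. The embedding is then induced by an element of $W$, which a second such multiplication removes.

Let $(\mathcal X,\mu)$ be the disjoint union of the spaces $g_0S_\sigma\times(A_M\backslash H^2)^2$, with points $(g,x,y)$ and measure $d'g\,dx\,dy$. Applying (1) and substituting $z=y^{-1}ax$ gives
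$$\int_{H^2}\int_G\Phi(g,z)\,dg\,dz=\int_{\mathcal X}\int_{A_M}\Phi(g^y,y^{-1}ax)\,da\,d\mu \tag{2}$$
for measurable $\Phi\ge0$. Note that $(g^y)^{y^{-1}ax}=g^x$. The same computation modulo $A_H$ gives
$$K^T(f)=\int_{\mathcal X}f_1(g^y)f_2(g^x)\,u_M(x,y,T)\,d\mu, \tag{3}$$
where
$$u_M(x,y,T)=\int_{A_H\backslash A_M}u(y_1^{-1}ax_1,T)\,u(y_2^{-1}ax_2,T)\,da .$$

### The geometric expression

A family $\mathcal Y=(Y_P)_{P\in\mathcal P(M)}$ in $\mathfrak a_M/\mathfrak a_H$ is *orthogonal* if, for adjacent $P$ and $P'$, the vector $Y_P-Y_{P'}$ is perpendicular to their common wall. Equivalently, the fundamental weights common to $P$ and $P'$ agree on $Y_P$ and $Y_{P'}$. The standard examples are $(T_P)$, $(h_P(x))$ and $(h_{\bar P}(x))$.

The second form of the condition is preserved by sums and minima. So we obtain an orthogonal family $\mathcal Z(x,y,T)=(Z_P)$ by setting
$$\varpi_\alpha(Z_P)=\varpi_\alpha(T_P)+\min_{i=1,2}\varpi_\alpha\big(h_P(y_i)-h_{\bar P}(x_i)\big),\qquad\alpha\in\Delta_P .$$

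Fix a generic $\Lambda\in(\mathfrak a_M/\mathfrak a_H)^*$. With brackets denoting indicators, Arthur's function is
$$\sigma_M(X,\mathcal Y)=\sum_{P\in\mathcal P(M)}\ \prod_{\substack{\alpha\in\Delta_P\\ \Lambda(\check\alpha)>0}}[\varpi_\alpha(X-Y_P)\le0]\prod_{\substack{\alpha\in\Delta_P\\ \Lambda(\check\alpha)<0}}\big(-[\varpi_\alpha(X-Y_P)>0]\big). \tag{4}$$
Define $J^T(f)$ by replacing $u_M$ in (3) with
$$v_M(x,y,T)=\int_{A_H\backslash A_M}\sigma_M\big(h_M(a),\mathcal Z(x,y,T)\big)\,da .$$

Let $\mathcal L_M\supset\widetilde{\mathcal L}_M$ be the images of $M$ and $A_M$ in $\mathfrak a_M/\mathfrak a_H$. These are lattices. Put $\mathcal L_0=\mathcal L_{A_0}$.

> **Theorem.**
>
> **(a)** The integral $J^T(f)$ converges absolutely. There are $C,\eta>0$ such that, for all $T\in\mathfrak a_0$,
> $$|K^T(f)-J^T(f)|\le C(1+\|T\|)^r e^{-\eta\, d(T)}.$$
> In particular, for each $\delta>0$, the difference is $O(e^{-\eta\delta\|T\|/2})$ on the cone $d(T)\ge\delta\|T\|$.
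>
> **(b)** For $T\in\mathcal L_0$ in a fixed chamber, $J^T(f)=\sum_\psi p_\psi(T,f)\psi(T)$. Here $\psi$ runs over finitely many characters of $\mathcal L_0$ of finite order, and the $p_\psi$ are polynomials in $T$. They are determined by the function $T\mapsto K^T(f)$. The constant term $p_1(0,f)$ is obtained by replacing $u_M$ in (3) with
> $$\tilde v_M(x,y)=[\mathcal L_M:\widetilde{\mathcal L}_M]^{-1}\sum_{X\in\mathcal L_M}\sigma_M\big(X,\mathcal Z(x,y,0)\big).$$

Section 7 identifies $\tilde v_M$ with the limit formula of [DHS].

### Standard facts used

We write $\ll$, $\asymp$ and $O(\cdot)$ with constants independent of $T$, of the integer $n$ below, and of variable group elements. Besides (1), we use the following.

**(S1)** $H$ acts isometrically and cocompactly on its extended building. Every nonempty bounded subset of the building has a unique circumcentre. See [Ti, §2] and [BH, II.2.7].

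**(S2)** Let $K'$ be a compact open subgroup of a split $p$-adic reductive group. For $a$ in the split maximal torus with $|\alpha(a)|\ge1$ for all $\alpha>0$, one has $\operatorname{vol}(K'aK')\asymp\prod_{\alpha>0}|\alpha(a)|$. The absolute value here is the normalized one of the base field. See [Wa, §I.1].

**(S3)** Each rational representation of $\mathbf H$ has a $K$-stable lattice that is the direct sum of its $A_0$-weight components. This holds because $K$ is the group of integral points of a Chevalley model. See [Ti, §3.8] and [J, I.2.11, I.10.4].

**(S4)** The Zariski closure of every Bruhat cell $\mathbf Bh\mathbf B$ contains $\mathbf B$. Semisimple conjugacy classes are closed [Bo, 9.2]. Consequently, if $s\in S$ has centralizer $S$, the map $S\backslash H\to H$, $h\mapsto h^{-1}sh$, is proper.

**(S5)** The following facts of convex geometry are in [A, §3]; see (3.2), Lemma 3.1 and (3.8) there.

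- One has $\alpha(T_P)\ge d(T)$ for $\alpha\in\Delta_P$.
- For orthogonal $\mathcal Y$, the function $\sigma_M(\cdot,\mathcal Y)$ vanishes outside the convex hull of $\mathcal Y$.
- If moreover $Y_P\in\mathfrak a_P^+$ for every $P$, it is the indicator of that hull. In this case, a point $X\in\overline{\mathfrak a_P^+}$ lies in the hull exactly when $\varpi_\alpha(Y_P-X)\ge0$ for all $\alpha\in\Delta_P$.

## 3. The kernel near the singular set

Fix a closed $F$-embedding $\mathbf H\subset GL_N$ with $K\subset GL_N(\mathcal O_F)$. Put $K_G=G\cap GL_N(\mathcal O_E)$. Let $\|g\|$ be the largest absolute value of an entry of $g$ or $g^{-1}$. The Cartan decomposition gives
$$1+\ell(x)\asymp1+\log\|x\|,\qquad x\in H. \tag{5}$$
Fix a ball $\Omega=\{g\in G:\|g\|\le R\}$ containing the supports of $f_1$ and $f_2$. It is compact, bi-invariant under $K_G$, and stable under inversion.

Let $\chi_1,\dots,\chi_D$ be the distinct weights of a maximal torus of $\mathbf H$ on $\overline F^{\,N}$, with multiplicities $m_j$. Define a conjugation-invariant polynomial by
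$$\theta(h)=\det\big(\operatorname{tr}h^{i+j}\big)_{0\le i,j<D}.$$
On any maximal torus, Vandermonde's formula gives
$$\theta=\prod_jm_j\prod_{j<k}(\chi_j-\chi_k)^2\not\equiv0. \tag{6}$$

We measure closeness to the singular set by
$$\nu(g)=\max\big(1,-\log|\theta(p(g))|\big)\in[1,\infty].$$
Since $p(g^z)=z_2^{-1}p(g)z_2$, and $p(g^{-1})$ is conjugate to $\sigma(p(g))$, we have
$$\nu(g^z)=\nu(g)=\nu(g^{-1}).$$

The first lemma is the familiar sublevel estimate for polynomials (compare [KM, §3]). Write $\|Q\|$ for the largest absolute value of a coefficient of $Q$.

**Lemma 1.** *Fix $d\ge1$ and a compact set $V\subset F^k$. There is $\epsilon>0$ such that*
$$\operatorname{vol}\{v\in V:|Q(v)|\le t\|Q\|\}\ll t^\epsilon,$$
*uniformly for $t>0$ and nonzero $Q\in E[X_1,\dots,X_k]$ of degree at most $d$.*

*Proof.* We may assume that $V$ is a cube. Let $k=1$. If the set contains $d+1$ points at mutual distances at least $\rho$, Lagrange interpolation gives $\|Q\|\ll t\|Q\|\rho^{-d}$. So the set is covered by $d$ balls of radius $O(t^{1/d})$.

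For $k>1$, expand $Q$ in powers of $X_k$ and choose a coefficient $Q'(X_1,\dots,X_{k-1})$ with $\|Q'\|=\|Q\|$. Induction handles the points where $|Q'|\le t^{1/2}\|Q\|$. On each remaining line in the $X_k$ direction, apply the case $k=1$ with $t^{1/2}$ in place of $t$. ∎

For $z\in H^2$, put $\Omega_z=\{g\in\Omega:g^z\in\Omega\}=\Omega\cap z_1\Omega z_2^{-1}$. The next lemma replaces Harish-Chandra's theorem.

**Lemma 2.** *There is $\epsilon>0$ such that, for all $z\in H^2$ and $n\ge1$,*
$$\operatorname{vol}_G\{g\in\Omega_z:\nu(g)\ge n\}\ll\frac{e^{-\epsilon n}}{\operatorname{vol}_H(Kz_1K)\operatorname{vol}_H(Kz_2K)} .$$

*Proof.* Inversion exchanges the roles of $z_1$ and $z_2$. So it suffices to prove the bound with denominator $\operatorname{vol}_H(Kz_2K)^2$. Fix $B$. By $K$-invariance, we may assume that $z_2=a\in A_0$, with $|\alpha(a)|\ge1$ for all $\alpha>0$.

*The volume of $\Omega_z$.* Put $L=K_G\cap aK_Ga^{-1}$. The set $\Omega$ is a union of $|\Omega/K_G|$ left cosets of $K_G$, and $z_1\Omega a^{-1}$ is a union of as many left cosets of $aK_Ga^{-1}$. So $\Omega_z$ is a union of at most $|\Omega/K_G|^2$ left cosets of $L$. Apply (S2) over $E$ and over $F$, using $|\cdot|_E=|\cdot|_F^2$ on $F$. This gives
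$$\operatorname{vol}_G(\Omega_z)\ll[K_G:L]^{-1}\asymp\operatorname{vol}_G(K_GaK_G)^{-1}\asymp\operatorname{vol}_H(KaK)^{-2}. \tag{7}$$

*The proportion with $\nu\ge n$.* The torus and the root subgroups give coordinates $\mathbf B\simeq\mathbb G_m^r\times\mathbb A^{k-r}$ over $F$. Let $V\subset\mathbf B(E)\cap K_G$ be a small box around the identity in these coordinates, with additive Haar measure of mass $1$. Conjugation by $a^{-1}$ does not increase any root coordinate. Hence $V\subset L$, whatever $a$ is. We claim that
$$\operatorname{vol}\{b\in V:\nu(gb)\ge n\}\ll e^{-\epsilon n}\qquad\text{uniformly for }g\in\Omega. \tag{8}$$

The regular function $(b,b')\mapsto\theta(b^{-1}p(g)b')$ on $\mathbf B\times\mathbf B$ is nonzero. Otherwise $\theta$ would vanish on the closure of $\mathbf Bp(g)\mathbf B$, which contains $\mathbf A_0$, contradicting (6).

Multiply this function by a fixed monomial in the torus coordinates, which has absolute value $1$ on $V\times\sigma(V)$. We obtain a nonzero polynomial of bounded degree whose coefficients are continuous in $g$. Write $E=F[\tau]$ with $\sigma(\tau)=-\tau$. In coordinates, make the invertible linear substitution
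$$b=v+\tau v',\qquad b'=v-\tau v'.$$
The result is a nonzero polynomial $Q_g(v,v')$. For $v,v'\in F^k$ with $b\in V$, we have $b'=\sigma(b)$, so $|Q_g(v,v')|=|\theta(p(gb))|$. By compactness, $\|Q_g\|$ is bounded away from zero on $\Omega$. Lemma 1 now gives (8).

Finally, $\Omega_zb=\Omega_z$ for $b\in V$. Averaging over $b$ gives
$$\operatorname{vol}_G\{g\in\Omega_z:\nu(g)\ge n\}=\int_{\Omega_z}\operatorname{vol}\{b\in V:\nu(gb)\ge n\}\,dg .$$
Apply (7) and (8). ∎

## 4. Small representatives

This is the relative analogue of [A, Lemma 4.2]; compare [DHS, Lemma 2.5].

**Lemma 3.** *There is $c_0\ge1$ with the following property. Let $(M,S,g_0)$ occur in (1), let $g\in g_0S_\sigma$ with $\nu(g)<\infty$, and let $x\in H^2$ satisfy $g^x\in\Omega$. Then some $a\in A_M$ satisfies $\ell(ax_i)\le c_0\nu(g)$ for $i=1,2$.*

*Proof.* Write $g=g_0\gamma$. Then $p(g)=p(g_0)\gamma^{-2}\in\mathbf S(E)$, and $w=x_2^{-1}p(g)x_2$ lies in the compact set $p(\Omega)$. Let the $\chi_j$ be the weights of $\mathbf S$. The eigenvalues $t_j=\chi_j(p(g))$ of $w$ and their inverses are bounded. Hence so are the $\chi_j(\gamma)^{\pm1}$, and therefore $\|g\|\ll1$.

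Let $S_c$ be the maximal compact subgroup of $S$. The $t_j$ are distinct by (6). So, for $s\in S_c$,
$$x_2^{-1}sx_2=\sum_j\chi_j(s)\prod_{k\ne j}\frac{w-t_k}{t_j-t_k}.$$
Here $|\chi_j(s)|=1$, and $\prod_{k\ne j}|t_j-t_k|\gg e^{-\nu(g)}$ by (6). By (5), it follows that
$$\operatorname{dist}(x_2o,sx_2o)=\ell(x_2^{-1}sx_2)\ll\nu(g).$$
So the circumcentre of the orbit $S_cx_2o$ is an $S_c$-fixed point at distance $O(\nu(g))$ from $x_2o$. Choose $h\in H$ with $ho$ at bounded distance from this point. Then
$$\ell(h^{-1}x_2)\ll\nu(g),\qquad \ell(h^{-1}sh)\ll1\quad(s\in S_c).$$

The group $S_c$ is Zariski dense in $\mathbf S$, so we may fix, once and for all, an element of $S_c$ with centralizer $S$. By (S4), $h$ lies in a fixed compact set modulo $S$, and hence modulo $A_M$. Choose $a\in A_M$ with $\ell(ah)\ll1$. Then $\ell(ax_2)\ll\nu(g)$.

Since $a$ commutes with $g$, we have $ax_1=g\,(ax_2)\,(g^x)^{-1}$. The outer factors are bounded, so (5) gives $\ell(ax_1)\ll\nu(g)$. ∎

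## 5. The two weights

We use a classical property of obtuse bases. Let $P\in\mathcal P(M)$ and $U\in\mathfrak a_M/\mathfrak a_H$.

> **(∗)** If each $\alpha\in\Delta_P$ satisfies $\varpi_\alpha(U)\ge0$ or $\alpha(U)\ge0$, then $\varpi_\alpha(U)\ge0$ for all $\alpha\in\Delta_P$.

Indeed, write $U=U_+-U_-$, where $U_\pm$ are positive combinations of disjoint sets of simple coroots. The hypothesis gives $(U,U_-)\ge0$, and obtuseness gives $(U_+,U_-)\le0$. Hence $U_-=0$.

**Lemma 4.** *There is $c_1>0$ such that, whenever $n\ge1$ and $\ell(x_i),\ell(y_i)\le n$ for $i=1,2$:*

1. $|u_M(x,y,T)|+|v_M(x,y,T)|\ll(n+\|T\|)^r$;
2. $u_M(x,y,T)=v_M(x,y,T)$ *if* $d(T)\ge c_1n$.

*Proof.* All vectors are taken modulo $\mathfrak a_H$. Following Arthur [A, §5], we read the Cartan and Iwasawa projections from highest weight representations.

For each $B$ and $\alpha\in\Delta_B$, fix an irreducible representation $\rho$ whose highest weight $\lambda$ is a positive multiple of $\varpi_\alpha$. Use the operator norm given by a lattice as in (S3). Let $\pi$ be the weight projection onto the highest weight line. It satisfies $\rho(N_B)\pi=\pi=\pi\rho(N_{\bar B})$. So the Cartan and Iwasawa decompositions give
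$$\log\|\rho(h)\|=\lambda(c_B(h)),\qquad \log\|\rho(y_i^{-1})\pi\rho(x_i)\|=\lambda\big(h_{\bar B}(x_i)-h_B(y_i)\big). \tag{9}$$
The first identity shows that $\|\rho(y_i^{-1})A\rho(x_i)\|=e^{O(n)}\|A\|$ for every operator $A$. Take $A=\rho(a)$ and $A=\pi$, and vary $B$ and $\alpha$. We obtain
$$c_B(y_i^{-1}ax_i)=c_B(a)+O(n)\quad(a\in A_M),\qquad Z_P=T_P+O(n). \tag{10}$$
By (10) and (S5), the integrands defining $u_M$ and $v_M$ vanish unless $h_M(a)=O(n+\|T\|)$. They are uniformly bounded, so assertion 1 follows.

For assertion 2, we show that the integrands are equal. Fix $a\in A_M$ and put $X=h_M(a)$. Choose $P\in\mathcal P(M)$ with $X\in\overline{\mathfrak a_P^+}$, and choose $B\subset P$. Then $c_B(a)=X$. Put
$$U_i=T_B-c_B(y_i^{-1}ax_i),\qquad U=Z_P-X .$$

Every weight of $\rho$ other than $\lambda$ is $\lambda-\alpha$ minus a possibly empty sum of positive roots. Therefore
$$\rho(y_i^{-1}ax_i)=\lambda(a)\big(\rho(y_i^{-1})\pi\rho(x_i)+R_i\big),\qquad\|R_i\|\le e^{-\alpha(X)+O(n)} .$$
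The first term in the parentheses has norm $e^{O(n)}$. So, for a large enough constant $c_2$, it strictly dominates $R_i$ whenever $\alpha$ belongs to
$$I=\{\alpha\in\Delta_B:\alpha(X)>c_2n\}.$$
Roots of $M$ vanish on $X$, so $I\subset\Delta_P$. For $\alpha\in I$, the ultrametric inequality and (9) give
$$\varpi_\alpha(U_i)=\varpi_\alpha\big(T_P+h_P(y_i)-h_{\bar P}(x_i)-X\big).$$
Hence
$$\varpi_\alpha(U)=\min_i\varpi_\alpha(U_i),\qquad\alpha\in I. \tag{11}$$

Now take $c_1$ large. By (10) and (S5), we have $Z_{P'}\in\mathfrak a_{P'}^+$ for all $P'\in\mathcal P(M)$, and
$$\alpha(U_i)\ge d(T)-O(n)\ge0\quad(\alpha\in\Delta_B\setminus I),$$
$$\alpha(U)\ge d(T)-O(n)\ge0\quad(\alpha\in\Delta_P\setminus I).$$
Apply (∗) to $U_i$ and $\Delta_B$, and then to $U$ and $\Delta_P$. With (S5), this gives
$$u(y_i^{-1}ax_i,T)=\prod_{\alpha\in I}[\varpi_\alpha(U_i)\ge0],\qquad \sigma_M(X,\mathcal Z)=\prod_{\alpha\in I}[\varpi_\alpha(U)\ge0].$$
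By (11), the two integrands agree. ∎

## 6. Proof of part (a)

By Lemma 2, with $z=(1,1)$ and $\Omega$ arbitrarily large, the set $\{\nu=\infty\}$ is null in $G$. It is $H^2$-invariant, so by (1) it is also null for $d'g$. Thus, up to a null set, the integrands of $K^T(f)$ and $J^T(f)$ are supported on the union of the sets
$$\mathcal X_n=\{(g,x,y)\in\mathcal X:\ g^x,g^y\in\Omega,\ \ n\le\nu(g)<n+1\},\qquad n=1,2,\dots$$
By Lemma 3, each point of $\mathcal X_n$ has representatives with $\ell(x_i),\ell(y_i)\le2c_0n$.

Apply (2) to the indicator $\Phi$ of
$$\{(g,z):\ g\in\Omega_z,\ \ \nu(g)\ge n,\ \ \ell(z_1),\ell(z_2)\le4c_0n\}.$$
At a point of $\mathcal X_n$, with representatives as above, $\Phi(g^y,y^{-1}ax)=1$ for every $a\in A_M\cap K$. So the right side of (2) is at least $\mu(\mathcal X_n)$. Lemma 2 bounds the left side, and we get
$$\mu(\mathcal X_n)\ll e^{-\epsilon n}\Big(\int_{\ell(h)\le4c_0n}\frac{dh}{\operatorname{vol}_H(KhK)}\Big)^2\ll n^{2r}e^{-\epsilon n}. \tag{12}$$
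The last step holds because the integral counts double cosets $KhK$, that is, dominant lattice points in a ball of radius $4c_0n$ in $\mathfrak a_0$.

By Lemma 4, both weights are $O((n+\|T\|)^r)$ on $\mathcal X_n$. With (12), this proves that $J^T(f)$ converges absolutely. The weights agree on $\mathcal X_n$ if $d(T)\ge2c_0c_1n$. Therefore
$$|K^T(f)-J^T(f)|\ll\sum_{n>d(T)/(2c_0c_1)}(n+\|T\|)^r\,n^{2r}e^{-\epsilon n}\ll(1+\|T\|)^re^{-\eta\,d(T)},$$
with $\eta=\epsilon/(4c_0c_1)$. ∎

## 7. Proof of part (b)

This is the geometric series computation of [A, §6], also used in [DHS]. We include it for completeness.

Keep $T$ in a fixed chamber. Then $T\mapsto T_P$ is a fixed Weyl element followed by a projection. This linear map sends $\mathcal L_0$ onto $\mathcal L_M$, by the Cartan decomposition of $M$. We have $Z_P=T_P+Z_P^0$, where $(Z_P^0)=\mathcal Z(x,y,0)$.

Let $\chi$ run over the characters of $\mathcal L_M/\widetilde{\mathcal L}_M$. Fourier inversion gives
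$$v_M=\sum_{X\in\widetilde{\mathcal L}_M}\sigma_M(X,\mathcal Z)=[\mathcal L_M:\widetilde{\mathcal L}_M]^{-1}\sum_\chi\sum_{X\in\mathcal L_M}\chi(X)\,\sigma_M(X,\mathcal Z). \tag{13}$$

Choose $\kappa>0$ such that $\kappa\check\alpha\in\widetilde{\mathcal L}_M$ for all $P\in\mathcal P(M)$ and $\alpha\in\Delta_P$. Define the finite set
$$\Pi_P=\mathcal L_M\cap\Big(Z_P^0+\sum_{\alpha\in\Delta_P}(-1,0]\,\kappa\check\alpha\Big).$$
Each $X\in\mathcal L_M$ is uniquely $T_P+X_0+\sum n_\alpha\kappa\check\alpha$, with $X_0\in\Pi_P$ and $n_\alpha\in\mathbb Z$. Moreover, $\varpi_\alpha(X-Z_P)\le0$ exactly when $n_\alpha\le0$. Summing geometric series in (4) gives, for $t>0$,
$$\sum_{X\in\mathcal L_M}\chi(X)e^{t\Lambda(X)}\sigma_M(X,\mathcal Z)=\sum_P\chi(T_P)e^{t\Lambda(T_P)}\,\frac{\sum_{X_0\in\Pi_P}\chi(X_0)e^{t\Lambda(X_0)}}{\prod_{\alpha\in\Delta_P}\big(1-e^{-t\kappa\Lambda(\check\alpha)}\big)} . \tag{14}$$

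The left side is a finite sum. Its value at $t=0$ is therefore the constant Laurent coefficient of the right side. The fractions do not depend on $T$ and have poles of order at most $r$. So (13) expresses $v_M$ as a sum of the characters $T\mapsto\chi(T_P)$, multiplied by polynomials of degree at most $r$.

These characters have finite order. By surjectivity of $T\mapsto T_P$, they are trivial only for $\chi=1$. Taking $\chi=1$ and $T=0$ shows that the constant term is $\tilde v_M$. Formula (14) also gives
$$\tilde v_M=[\mathcal L_M:\widetilde{\mathcal L}_M]^{-1}\lim_{t\to0}\sum_P\frac{\sum_{X_0\in\Pi_P}e^{t\Lambda(X_0)}}{\prod_{\alpha\in\Delta_P}\big(1-e^{-t\kappa\Lambda(\check\alpha)}\big)} .$$
This is the formula of [DHS, Lemma 2.10], where $\kappa=k\log q$ and the elements of $\Pi_P$ are written $\bar X_P(Z_P^0)$.

It remains to integrate. A sum of polynomials times finite-order characters is a polynomial on each coset of a sublattice of finite index. So it is determined by its values in any nonempty open cone, and it vanishes if it tends to $0$ at infinity there.

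All the functions $T\mapsto v_M(x,y,T)$ lie in one finite-dimensional space of such sums. Each of their coefficients is therefore a fixed linear combination of their values at finitely many $T$ in the chamber. By the absolute convergence in (a), we may integrate coefficient by coefficient. This gives the expansion of $J^T(f)$ and its constant term. By (a), $K^T(f)-J^T(f)$ tends to $0$ in an open cone, so $K^T(f)$ determines the expansion. ∎

**Remark.** The proof uses only that $f_1$ and $f_2$ are bounded, measurable and compactly supported. Once (1) is given, it does not use that $p$ is odd or that $E/F$ is unramified.
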